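\documentclass{amsart}

\usepackage[a4paper,margin=3.4cm]{geometry}
\usepackage{amsthm,amssymb,mathtools,mathrsfs}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tree}{\mathscr{T}}
\newcommand{\sys}{\mathscr{M}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Hom}{Hom}

\title{Virtually free groups can lose their balance in the rank metric}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that finitely generated virtually free groups are stable in the rank metric over fields of characteristic zero, and that over every field of positive characteristic some virtually cyclic group is not. This answers a question of Willis. In odd characteristic $p$, such a group is flexibly stable exactly when it does not contain $(\Z/p)^2\times\Z$.
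\end{abstract}

\maketitle

\section{Introduction}
The \emph{stability problem} for a group $\Gamma$ and a family of metric groups asks whether every almost multiplicative map from $\Gamma$ to a member of the family is near a homomorphism. Take the groups $\GL_n(K)$ over a field $K$, with the distance $\rk(a-b)/n$ that underlies linear soficity~\cite{AP17}. If the answer is positive for this family, then $\Gamma$ is called \emph{$K$-rank-stable}.

Free groups are rank-stable because they have no relations, and finite groups are rank-stable because all finite-dimensional algebras are, as shown by Bauer, Blachar and Greenfeld~\cite{BBG24}. On the other hand, Elek and Grabowski~\cite{EG21} proved that Abels' solvable groups are not rank-stable over $\mathbb C$.

Between free and finite groups lie the \emph{virtually free} ones, which have a free subgroup of finite index. When finitely generated, they are stable for the other classical families: for permutations by Lazarovich and Levit~\cite{LL23}, for the operator norm by Eilers, Shulman and S{\o}rensen~\cite{ESS20}, and for the Hilbert--Schmidt norm by Gerasimova and Shchepin~\cite{GS21}. Willis extends such results, in a local form, to direct limits of virtually free groups, and asks about the rank metric:

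\begin{question}[Willis~\cite{Wi26}]\label{q:willis}
  Is every finitely generated virtually free group $K$-rank-stable?
\end{question}

We show that the answer is `yes' if $K$ has characteristic zero, and `no' for every other field:

\begin{theorem}\label{thm:intro}
  Let $K$ be a field of characteristic $p$, and let $\Gamma$ be a finitely generated virtually free group.
  \begin{enumerate}
  \item If $p=0$, then $\Gamma$ is $K$-rank-stable.
  \item If $p$ is odd, then $\Gamma$ is flexibly $K$-rank-stable if and only if it does not contain $(\Z/p)^2\times\Z$.
  \item If $p=2$ and $\Gamma$ contains $(\Z/2)^3\times\Z$ or $(\Z/2)^2\times F_2$, then $\Gamma$ is not flexibly $K$-rank-stable.
  \end{enumerate}
\end{theorem}

\emph{Flexible} stability, a relaxation that goes back to Becker and Lubotzky~\cite{BL20}, allows a negligible change of dimension. In particular, in positive characteristic neither form of rank stability passes from $\Z$ to its finite extensions.

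The positive half follows Lazarovich and Levit in making the vertex groups act exactly, and then balancing multiplicities along the edges. In characteristic $p$ an edge group may have infinitely many indecomposable modules, so we first push the errors along the Bass--Serre tree until only finitely many of these matter. The negative half starts from Ioana's proof that $F_2\times\Z$ is not stable in permutations~\cite{Io20}, which combines an expander, a cyclic symmetry of it, and an almost invariant set. We build a linear counterpart from the monotone expanders of Bourgain and Yehudayoff~\cite{BY13}, and hide one of the two factors in the radical of a modular group algebra.

\section{Rank stability}
We first fix the two variants of stability, and record how they relate to subgroups. Throughout, $K$ is a field of characteristic $p\ge0$. We work with sequences of non-zero finite-dimensional $K$-vector spaces and of linear maps, and omit the index from the notation. Once a sequence $V$ is fixed, we put $n=\dim V$, and write $f\approx f'$ for $\rk(f-f')=o(n)$.

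\begin{definition}[Asymptotic representation]
  An \emph{asymptotic representation} of $\Gamma$ is a sequence of maps $\varphi\colon\Gamma\to\GL(V)$ with $\varphi(gh)\approx\varphi(g)\varphi(h)$ for all $g,h\in\Gamma$.

  It is \emph{close} to $\psi\colon\Gamma\to\GL(U)$ if there are linear maps $\theta\colon U\to V$, with kernel and cokernel of dimension $o(n)$, such that $\theta\psi(g)\approx\varphi(g)\theta$ for all $g\in\Gamma$.
\end{definition}

Closeness is an equivalence relation. After adding a trivial summand of dimension $o(n)$ to one side, the dimensions agree, and a change of rank $o(n)$ makes $\theta$ bijective. We may then identify the two spaces, and closeness reads $\psi(g)\approx\varphi(g)$.

\begin{definition}[Rank stability]
  The group $\Gamma$ is \emph{flexibly $K$-rank-stable} if every asymptotic representation $\Gamma\to\GL(V)$ is close to a sequence of representations $\Gamma\to\GL(U)$. It is \emph{$K$-rank-stable} if one can moreover take $\dim U=\dim V$.
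\end{definition}

\begin{lemma}\label{lem:induce}
  Let $\Gamma$ be flexibly $K$-rank-stable, and let $H$ be a retract of a finite-index subgroup $\Gamma_0\le\Gamma$. Then for every asymptotic representation $\varphi\colon H\to\GL(M)$ there are an asymptotic representation $\varphi_1\colon H\to\GL(M_1)$ with $\dim M_1=O(\dim M)$, and representations $\psi$ of $H$ on $M\oplus M_1$, such that $\psi(h)\approx\varphi(h)\oplus\varphi_1(h)$ for all $h\in H$.
\end{lemma}
\begin{proof}
  Let $r\colon\Gamma_0\to H$ be the retraction, and let $\gamma_1=1,\gamma_2,\dots,\gamma_\ell$ represent $\Gamma/\Gamma_0$. On $\bigoplus_i\gamma_i\otimes M$ put
  \[\Phi(g)(\gamma_i\otimes u)=\gamma_j\otimes\varphi(r(\gamma_j^{-1}g\gamma_i))u\qquad\text{when }g\gamma_i\in\gamma_j\Gamma_0.\]
  This is an asymptotic representation of $\Gamma$. Its restriction to $H$ is the direct sum of $\varphi$, on $\gamma_1\otimes M$, and of an asymptotic representation on the other blocks. Apply flexible stability to $\Phi$, equalize the dimensions by a trivial summand, and restrict to $H$.
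\end{proof}

Call a finite group \emph{$p$-cyclic} if its Sylow $p$-subgroups are cyclic. For $p=0$ we agree that $p$-subgroups are trivial, so that all finite groups are $p$-cyclic. Here is the full statement that we prove.

\begin{theorem}\label{thm:main}
  Let $\Gamma$ be a finitely generated virtually free group.
  \begin{enumerate}
  \item\label{main:strict} If all finite subgroups of $\Gamma$ are $p$-cyclic, then $\Gamma$ is $K$-rank-stable.
  \item\label{main:flex} If all finite $p$-subgroups with infinite centralizer are cyclic, then $\Gamma$ is flexibly $K$-rank-stable.
  \item\label{main:no} Suppose that $\Gamma$ has a non-cyclic finite $p$-subgroup $P$ with infinite centralizer. If $p$ is odd, or $P$ needs at least three generators, or the centralizer is not virtually cyclic, then $\Gamma$ is not flexibly $K$-rank-stable.
  \end{enumerate}
\end{theorem}

This contains Theorem~\ref{thm:intro}. Indeed, for odd $p$ every non-cyclic finite $p$-group contains $(\Z/p)^2$, and every infinite subgroup of $\Gamma$ has an element of infinite order. For direct products the two variants of stability agree:

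\begin{corollary}
  Let $C$ be a finite group, and let $r\ge2$, or let $r\ge1$ and $p\ne2$. Then $C\times F_r$ is $K$-rank-stable if and only if it is flexibly so, if and only if $C$ is $p$-cyclic.\qed
\end{corollary}

A group is \emph{locally $K$-rank-stable} if the definition of rank stability holds with maps $\psi$ that are only required to satisfy each equation $\psi(gh)=\psi(g)\psi(h)$ from some index on.

\begin{corollary}
  If $p=0$, then every countable group acting on a tree with locally finite vertex stabilizers is locally $K$-rank-stable.
\end{corollary}
\begin{proof}
  Such a group is a direct limit of finitely generated virtually free groups~\cite[Lemma~3.5]{Wi26}, and local stability passes to direct limits~\cite[Lemma~1.3]{Wi26}.
\end{proof}

Theorem~\ref{thm:main} falls short of a classification of all stable virtually free groups in two respects, which we leave open.

\begin{question}\label{q:open}
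  Is $(\Z/2)^2\times\Z$ flexibly rank-stable in characteristic $2$? Can the word `flexibly' be removed from Theorem~\ref{thm:main}\eqref{main:flex}?
\end{question}

\section{Actions on trees}\label{ss:trees}
In this section $\Gamma$ is finitely generated and virtually free. By~\cite{KPS73}, it acts without inversions on a locally finite tree $\tree$, with finite stabilizers $\Gamma_v,\Gamma_e$ and finitely many orbits. We fix sets $\mathcal V,\mathcal E$ of representatives of the orbits of vertices and of edges, and a vertex $o\in\mathcal V$. The endpoints of $e\in\mathcal E$ are written $e^+,e^-$. We also fix a free normal subgroup $\Lambda$ of finite index in $\Gamma$. Implied constants depend only on these data and on $K$.

Every finite subgroup of $\Gamma$ fixes a vertex, so there are finitely many conjugacy classes of them. The next two lemmas describe what happens when centralizers are large, and when they are small. The first is a variant of the Dyer--Scott theorem on fixed subgroups~\cite{DS75}; for virtual retractions of virtually free groups in general, see Minasyan~\cite{Mi26}.

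\begin{lemma}\label{lem:retract}
  Let $P\le\Gamma$ be finite, and let $F$ be its centralizer in $\Lambda$. Then $P\times F$ is a retract of $\Lambda P$.
\end{lemma}
\begin{proof}
  The group $\Lambda$ acts freely on $\tree$, so it is the fundamental group of the graph $X=\Lambda\backslash\tree$. Base $X$ at the image of a vertex fixed by $P$. Then $P$ acts on $X$, and this induces its action on $\Lambda$ by conjugation. A class of loops is fixed by $P$ exactly when its reduced representative is fixed edge by edge. Hence $F=\pi_1(Y)$, where $Y$ is the component of the base point in the subgraph fixed by $P$.

  The edges of $Y$ outside a spanning tree of $Y$ form a basis of $F$. Reading only these edges along a loop of $X$ defines a retraction $r\colon\Lambda\to F$. It is $P$-invariant, since $P$ fixes these edges and permutes the others. So $\lambda g\mapsto r(\lambda)g$, for $\lambda\in\Lambda$ and $g\in P$, is the required retraction.
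\end{proof}

\begin{lemma}\label{lem:acyl}
  If all finite $p$-subgroups with infinite centralizer are cyclic, then there is $R\ge1$ such that every subgroup fixing pointwise a geodesic of length $R$ in $\tree$ is $p$-cyclic.
\end{lemma}
\begin{proof}
  Let $P$ be a non-cyclic finite $p$-subgroup. Its centralizer is finite, and so is its normalizer. If $P$ fixes $gv$ with $v\in\mathcal V$, then $g^{-1}Pg$ is one of the finitely many subgroups of $\Gamma_v$, and each of these arises from finitely many $g$. So $P$ fixes finitely many vertices. Take $R$ larger than the diameters of these fixed sets, over the finitely many conjugacy classes of $P$.
\end{proof}

We use two classical facts about finite-dimensional modules over a finite group $D$. They decompose uniquely into indecomposables, by the Krull--Schmidt theorem. If $D$ is $p$-cyclic then there are finitely many indecomposables, by Maschke's theorem if $p=0$ and by Higman's~\cite{Hi54} if $p>0$.

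\begin{lemma}\label{lem:summand}
  Let $D\le\Gamma$ be finite and $p$-cyclic, let $M$ be a finite-dimensional $K[D]$-module, and let $N\le M$ be a submodule of codimension $\delta$. Then $N$ contains a direct summand of $M$ of codimension $O(\delta)$.
\end{lemma}
\begin{proof}
  Write $M=\bigoplus_iX_i\otimes K^{m_i}$, with $X_i$ the indecomposables. The kernel $L_i$ of the natural map $K^{m_i}\to\Hom_K(X_i,M/N)$ has codimension at most $\delta\dim X_i$. Take $\bigoplus_iX_i\otimes L_i$.
\end{proof}

Note that a direct summand of $M$ is also a direct summand of every submodule that contains it.

\subsection{Coefficient systems}
Coefficient systems are the usual way of describing representations of $\Gamma$ in terms of $\tree$. We only need those with injective structure maps.

\begin{definition}[System]
  A \emph{system} $\sys$ consists of finite-dimensional spaces $M_v,M_e$ for the vertices and edges of $\tree$, of injective linear maps $M_e\to M_v$ for $v\in e$, and of an action of $\Gamma$ by isomorphisms $g\colon M_v\to M_{gv}$ and $g\colon M_e\to M_{ge}$ commuting with these maps. Its \emph{defect} is the largest codimension of an $M_e$ in an $M_v$.

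  A \emph{subsystem of codimension at most $\delta$} is given by subspaces of codimension at most $\delta$ in all $M_v$ and $M_e$, preserved by all these maps.
\end{definition}

Since there are no inversions, to give a system is to give a $\Gamma_v$-module for each $v\in\mathcal V$, which determines all vertex spaces, and for each $e\in\mathcal E$ a $\Gamma_e$-module with equivariant injections into $M_{e^+}$ and $M_{e^-}$.

Every edge $e=vw$ identifies a subspace of $M_v$ with a subspace of $M_w$. For $g\in\Gamma$, apply $g\colon M_o\to M_{go}$ and then these identifications along the geodesic from $go$ to $o$. This gives a partially defined linear map $\hol(g)$ from $M_o$ to itself. Its domain has codimension at most $d(o,go)$ times the defect. If the defect is $0$, then $\hol$ is a representation of $\Gamma$.

Let $\varphi\colon\Gamma\to\GL(V)$ be an asymptotic representation. A sequence of systems \emph{carries} $\varphi$ if its defect is $o(n)$, and there are maps $\theta\colon M_o\to V$, with kernel and cokernel of dimension $o(n)$, such that $\theta\hol(g)\approx\varphi(g)\theta$ on the domain of $\hol(g)$, for each $g$. The maps $\hol(g)$ of a subsystem are restrictions of those of the system. Therefore a subsystem of codimension $o(n)$ carries $\varphi$ if and only if the system does.

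\begin{lemma}\label{lem:carry}
  Every asymptotic representation is carried by a sequence of systems.
\end{lemma}
\begin{proof}
  For a finite subgroup $A$, put
  \[V[A]=\{u\in V:\varphi(a)\varphi(b)u=\varphi(ab)u\text{ for all }a,b\in A\}.\]
  This subspace has codimension $o(n)$. It is invariant under $\varphi(A)$, since $\varphi(a)\varphi(b)\varphi(c)u=\varphi(abc)u=\varphi(ab)\varphi(c)u$ for $u\in V[A]$. So it is an $A$-module.

  Put $M_v=V[\Gamma_v]$ for $v\in\mathcal V$. Write an arbitrary vertex as $v=\gamma_v\bar v$ with $\bar v\in\mathcal V$, so that $M_v=\gamma_v\otimes M_{\bar v}\subseteq K[\Gamma]\otimes_{K[\Gamma_{\bar v}]}M_{\bar v}$. For $e\in\mathcal E$, let $M_e$ be the largest $\Gamma_e$-submodule of $V[\Gamma_e]$ whose elements $u$ satisfy
  \[\varphi(\gamma_v^{-1})u\in M_{\bar v},\qquad\varphi(\gamma_v^{-1})\varphi(c)u=\varphi(\gamma_v^{-1}c\gamma_v)\varphi(\gamma_v^{-1})u\]
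  for $v=e^\pm$ and all $c\in\Gamma_e$. It has codimension $o(n)$, and $u\mapsto\gamma_v\otimes\varphi(\gamma_v^{-1})u$ is an equivariant injection $M_e\to M_v$. This defines systems of defect $o(n)$.

  Define $\theta_v\colon M_v\to V$ by $\gamma_v\otimes u\mapsto\varphi(\gamma_v)u$. Then $\theta_{gv}\circ g\approx\varphi(g)\theta_v$ for all fixed $g,v$. For $e\in\mathcal E$, the two composites $M_e\to M_{e^\pm}\to V$ agree up to rank $o(n)$ with the inclusion, and so with each other. By translation, the two composites agree up to rank $o(n)$ for every fixed edge. Hence $\theta_o\hol(g)\approx\theta_{go}\circ g\approx\varphi(g)\theta_o$.
\end{proof}

\subsection{Removing the defect}
By a \emph{family} $Z=(Z_v)$ we mean the vertex part of a system. Let $\mathcal K$ be the direct sum, over $e\in\mathcal E$, of the free abelian groups on the indecomposable $K[\Gamma_e]$-modules. The \emph{imbalance} of $Z$ is
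\[\Delta Z=\bigl([Z_{e^+}|_{\Gamma_e}]-[Z_{e^-}|_{\Gamma_e}]\bigr)_{e\in\mathcal E}\in\mathcal K.\]

\begin{lemma}\label{lem:group}
  The imbalances of families form a subgroup of $\mathcal K$.
\end{lemma}
\begin{proof}
  They form a monoid, by taking direct sums. Given $Z$, consider the finite-dimensional representation $U=\bigoplus_{v\in\mathcal V}K[\Gamma/\Lambda]\otimes_{K[\Gamma_v]}Z_v$ of $\Gamma$. Since $\Gamma_v$ embeds in $\Gamma/\Lambda$, we have $U|_{\Gamma_v}\cong Z_v\oplus Z'_v$ for some family $Z'$. The constant family $U$ has imbalance $0$, so $\Delta Z'=-\Delta Z$.
\end{proof}

\begin{proposition}\label{prop:close}
  Suppose that all finite $p$-subgroups with infinite centralizer are cyclic. Then for every system $\sys$ of defect $\delta$ there is a system of defect $0$ that shares with $\sys$ a subsystem, of codimension $O(\delta)$ in both.
\end{proposition}
\begin{proof}
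  We first arrange that every map $M_e\to M_v$ is split over every $p$-cyclic subgroup of $\Gamma_e$. Consider $e\in\mathcal E$, an endpoint $v$ of $e$, and a $p$-cyclic $D\le\Gamma_e$. By Lemma~\ref{lem:summand}, we have $M_e=N\oplus Y$ as $D$-modules, where $N$ maps onto a $D$-summand of $M_v$ and $\dim Y=O(\delta)$. Let $\pi\colon M_e\to Y$ be the projection. Add the summand $K[\Gamma_v]\otimes_{K[D]}Y$ to $M_v$, equivariantly on the orbit of $v$, and give the map $M_e\to M_v$ the new component
  \[u\mapsto\sum_{c\in\Gamma_e/D}c\otimes\pi(c^{-1}u).\]
  The structure maps in other orbits receive the component $0$. A $D$-retraction of the old $M_v$ onto $N$, together with the projection of the new summand onto $1\otimes Y$, gives a $D$-map from the new $M_v$ to $N\oplus Y$. Its composite with $M_e\to M_v$ is triangular with identity diagonal. So $M_e\to M_v$ is now split over $D$, and remains so when further components are added.

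  Do this for the finitely many triples $(e,v,D)$. The old vertex spaces, with the common kernel of the new components in each $M_e$, form a subsystem of codimension $O(\delta)$ in both the old and the new system. We now call the new system $\sys$. Its defect is $O(\delta)$, and it suffices to embed it, with codimension $O(\delta)$, in a system of defect $0$.

  Next, we push the defect outwards. Let $L$ be the quotient of $\bigoplus_vM_v$ in which the two images of each $M_e$ are identified; it is a $\Gamma$-module. For a finite subtree $S$, let $L(S)$ be the space obtained in the same way from the vertices and edges of $S$. Attaching a leaf $u$ to $S$ by an edge $f$ amalgamates $L(S)$ with $M_u$ along $M_f$, and so adds to $L(S)$ a complement of $M_f$ in $M_u$. In particular all $L(S)$ embed in $L$. With $R$ as in Lemma~\ref{lem:acyl}, and $B_v$ the ball of radius $R$ around $v$, put
  \[M'_v=L(B_v),\qquad M'_e=L(B_v\cap B_w)\quad\text{for }e=vw.\]
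  This is a system $\sys'$ that contains $\sys$ with codimension $O(\delta)$.

  Fix $e=vw$. The ball $B_v$ is obtained from $B_v\cap B_w$ by attaching the leaves $u$ at distance $R$ from $v$ and $R+1$ from $w$. Let $f$ be the edge that attaches $u$. The stabilizer of $u$ in $\Gamma_e$ fixes the geodesic from $w$ to $u$, so it is a $p$-cyclic subgroup of $\Gamma_f$, and preserves some complement of $M_f$ in $M_u$. Choose such a complement for one $u$ in each $\Gamma_e$-orbit, and translate it to the others. We obtain a decomposition of $\Gamma_e$-modules
  \[M'_v=M'_e\oplus Y_{e,v},\]
  where $Y_{e,v}$ has dimension $O(\delta)$ and is a direct sum of modules induced from $p$-cyclic subgroups.

  Finally, we balance. Only finitely many indecomposables occur in modules induced from $p$-cyclic subgroups. They span a subgroup $\mathcal K_0\le\mathcal K$ of finite rank, independent of $\sys$. The imbalance of the family $M'$ is $([Y_{e,e^+}]-[Y_{e,e^-}])_e$, so it lies in $\mathcal K_0$ and has norm $O(\delta)$. By Lemma~\ref{lem:group}, the imbalances that lie in $\mathcal K_0$ form a free abelian group of finite rank. Fix a basis of it, and families realizing each basis element and its negative. The coordinates of $-\Delta M'$ in this basis are $O(\delta)$, so a direct sum of these families gives $Z$ with $\Delta Z=-\Delta M'$ and $\dim Z_v=O(\delta)$. Then
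  \[Y_{e,e^+}\oplus Z_{e^+}\cong Y_{e,e^-}\oplus Z_{e^-}\]
  as $\Gamma_e$-modules, for all $e\in\mathcal E$. Add $Z_v$ to $M'_v$, and add this common module to $M'_e$. The resulting system has defect $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts \eqref{main:strict} and \eqref{main:flex}]
  Let $\varphi$ be an asymptotic representation of dimension $n$. By Lemma~\ref{lem:carry} and Proposition~\ref{prop:close}, it is carried by systems of defect $0$, so it is close to representations on spaces $U$. This proves~\eqref{main:flex}.

  Suppose now that all finite subgroups are $p$-cyclic. If $\dim U\le n$ we add a trivial summand, so assume $\dim U=n+\delta$ with $\delta\ge1$; here $\delta=o(n)$. A family is now determined by a vector of multiplicities in some fixed $\N^J$. The vectors of imbalance $0$ form a finitely generated monoid, by Gordan's lemma, and a family of imbalance $0$ has the same dimension at all vertices. Write the vector of the constant family $U$ as a sum of generators, and set aside terms until their dimension reaches $\delta$. We get equivariant decompositions $U=M_v\oplus Z_v$, with $\Delta M=0$ and $\delta\le\dim Z_v=O(\delta)$.

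  For $e\in\mathcal E$, Lemma~\ref{lem:summand} provides a $\Gamma_e$-summand $M_e$ of $U$, of codimension $O(\delta)$, inside $M_{e^+}\cap M_{e^-}$. This defines a subsystem of codimension $O(\delta)$ in the constant system $U$, so it carries $\varphi$. Since $\Delta M=0$, the complements of $M_e$ in $M_{e^+}$ and in $M_{e^-}$ are isomorphic. Adding this complement to $M_e$ gives a system of defect $0$ and dimension at most $n$, which still carries $\varphi$. A trivial summand completes the proof.
\end{proof}

\section{Monotone expanders}\label{ss:expanders}
For an operator $a$ and a subspace $W$, write $\partial_aW=\dim(W+aW)-\dim W$. This is also the codimension of $\{w\in W:aw\in W\}$ in $W$, so both $\partial_{a+b}$ and $\partial_{ab}$ are at most $\partial_a+\partial_b$. We need operators with no almost invariant subspace of intermediate size, which nevertheless almost commute with an operator that is far from scalar. The only deep input is the following.

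\begin{theorem}[Bourgain \& Yehudayoff~\cite{BY13}]\label{thm:BY}
  There are $d\in\N$ and $c_0>0$ such that, for infinitely many $q$, there exist strictly increasing partial maps $\sigma_1,\dots,\sigma_d$ of $\{0,\dots,q-1\}$ with $|\bigcup_i\sigma_i(A)|\ge(1+c_0)|A|$ whenever $|A|\le q/2$.
\end{theorem}

The passage from increasing maps to linear ones, in the next proof, is due to Dvir and Shpilka~\cite{DS11}. The product construction is of the kind that Dvir and Wigderson~\cite{DW10} use for monotone graphs.

\begin{proposition}\label{prop:expander}
  There are $c>0$, a sequence of $K$-vector spaces $V$ of dimension $n\to\infty$, and $a_1,a_2,x\in\GL(V)$ such that, over the algebraic closure $\overline K$,
  \begin{enumerate}
  \item\label{exp:commute} $xa_i\approx a_ix$ for $i=1,2$;
  \item\label{exp:eigen} $\max_{\lambda\in\overline K}\dim\ker(x-\lambda)=o(n)$;
  \item\label{exp:expand} $\partial_{a_1}W+\partial_{a_2}W\ge c\min(\dim W,n-\dim W)$ for every subspace $W$.
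  \end{enumerate}
\end{proposition}
\begin{proof}
  Adjoin their inverses to the maps $\sigma_i$ of Theorem~\ref{thm:BY}. Applying the theorem to $A$ or to its complement, we get
  \begin{equation}\label{eq:rows}
    \sum_i|\sigma_i(A)\setminus A|\ge c_0\min(|A|,q-|A|)\qquad\text{for all }A.
  \end{equation}
  Order $\Omega=\{0,\dots,q-1\}^2$ lexicographically. The partial maps $(j,u)\mapsto(\sigma_i(j),u)$ are increasing. So are the restrictions of the shear $\tau(j,u)=(j,u+j\bmod q)$ to $\{u+j<q\}$ and to $\{u+j\ge q\}$. Call all these maps $f_1,\dots,f_k$; their number does not depend on $q$.

  Let $A\subseteq\Omega$, and put $\epsilon=\sum_i|f_i(A)\setminus A|$. Let $U$ be the set of those $u$ for which more than half of the points $(j,u)$ lie in $A$, and let $A'=\{(j,u):u\in U\}$. Applying~\eqref{eq:rows} for each $u$ gives $|A\triangle A'|\le\epsilon/c_0$. Moreover
  \[\tfrac12\min(|A'|,q^2-|A'|)\le|U|(q-|U|)=|\tau A'\setminus A'|\le\epsilon+|A\triangle A'|.\]
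  Therefore $\min(|A|,q^2-|A|)\le(2+3/c_0)\epsilon$.

  Let $V_0$ have basis $\Omega$. View $f_i$ as an operator on $V_0$, which kills the basis vectors outside its domain. The \emph{leading term} of a non-zero vector is the largest element of its support. The set $A$ of leading terms of a subspace $W_0$, over $\overline K$, has $\dim W_0$ elements. Since $f_i$ is increasing, the leading terms of $W_0+f_iW_0$ include $A\cup f_i(A)$. Hence
  \begin{equation}\label{eq:many}
    \min(\dim W_0,q^2-\dim W_0)\le(2+3/c_0)\sum_i\partial_{f_i}W_0.
  \end{equation}
  Let $x_0$ be the permutation $(j,u)\mapsto(j,u+1\bmod q)$. It has $q$ cycles, so its eigenspaces have dimension at most $q$. It commutes with $\tau$ and with the maps that come from the $\sigma_i$. It commutes with the two restrictions of $\tau$ on all basis vectors, except possibly those with $u=q-1$ or $u+j=q-1$. So $\rk(x_0f_i-f_ix_0)\le2q$ for all $i$.

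  It remains to pack the $f_i$ into two invertible operators. Put $s=2k+3$ and $V=V_0\otimes K^s$. Write $e_0,\dots,e_{s-1}$ for the basis of $K^s$, and $E_{g,h}$ for the matrix units. Let $x=x_0\otimes1$, let $a_1$ permute the $e_g$ cyclically, and let $a_2=1+b$ with
  \[b=1\otimes(E_{0,1}+E_{1,2})+\sum_{i=1}^kf_i\otimes E_{2i+1,2i+2}.\]
  Then $b^2=1\otimes E_{0,2}$ and $b^3=0$, so $a_2$ is invertible. Properties~\eqref{exp:commute} and~\eqref{exp:eigen} hold because $n=sq^2$.

  All $1\otimes E_{g,h}$, and hence all $f_i\otimes E_{0,0}$, are non-commutative polynomials in $a_1,a_2$ that do not depend on $q$. Given $W$, put $\delta=\partial_{a_1}W+\partial_{a_2}W$ and $W_0=\{v:v\otimes e_0\in W\}$. Some subspace of codimension $O(\delta)$ in $W$ is mapped into $W$ by all these operators. Using $f_i\otimes E_{0,0}$, we get $\partial_{f_i}W_0=O(\delta)$. Using the $1\otimes E_{0,g}$, we get $\dim W\le s\dim W_0+O(\delta)$; and using the $1\otimes E_{g,0}$, we get $\dim W\ge s\dim W_0-O(\delta)$. Now~\eqref{exp:expand} follows from~\eqref{eq:many}.
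\end{proof}

\section{Upsetting the balance}
From now on $p>0$, and $V,a_1,a_2,x$ are as in Proposition~\ref{prop:expander}. We define asymptotic representations $\varphi$ of three groups $P\times F$, on spaces $M$ that are direct powers of $V$. Let $\iota,\iota'\colon V\to M$ be the inclusions of the first and last coordinates, and let $\pi,\pi'\colon M\to V$ be the corresponding projections.

\begin{itemize}
\item[(A)] Let $p$ be odd, $P=(\Z/p)^2$ and $F=\langle t\rangle\cong\Z$. On $M=V^4$ put
  \begin{align*}
    y(v_1,v_2,v_3,v_4)&=(0,v_1,0,v_2+a_1v_3),\\
    z(v_1,v_2,v_3,v_4)&=(0,0,v_1,a_1v_2+a_2v_3).
  \end{align*}
  Then $y^2=\iota'\pi$, $yz=zy=\iota'a_1\pi$, $z^2=\iota'a_2\pi$ and $y^3=z^3=0$. The generators of $P$ act by $1+y$ and $1+z$, and $t$ acts by $x$ in each coordinate.
\item[(A$'$)] Let $p=2$, $P=(\Z/2)^3$ and $F=\langle t\rangle\cong\Z$. On $M=V^2$, the generators of $P$ act by $1+\iota'\pi$, $1+\iota'a_1\pi$ and $1+\iota'a_2\pi$, and $t$ acts by $x$ in each coordinate.
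\item[(B)] Let $P=(\Z/p)^2$, and let $F$ be free on $t_1,t_2$. On $M=V^2$, the generators of $P$ act by $1+\iota'\pi$ and $1+\iota'x\pi$, and $t_i$ acts by $a_i$ in each coordinate.
\end{itemize}

In each case $P$ and $F$ act exactly, and their generators commute up to rank $o(n)$. So $\varphi(g,f)=\varphi(g)\varphi(f)$ is an asymptotic representation. We also allow $P$ to be any finite group that maps onto the stated one, and acts through it.

Put $(b_0,b_1,b_2)=(1,a_1,a_2)$ in cases (A) and (A$'$), and $(b_0,b_1)=(1,x)$ in case (B). All we shall use about $P$ is that there are $\nu_i\in K[P]$, independent of the index of the sequence, with $\varphi(\nu_i)=\iota'b_i\pi$.

The idea is Schur's lemma. An exact endomorphism with small eigenspaces produces submodules of all sizes, and an expander has none of intermediate size. Because of Lemma~\ref{lem:induce}, the argument has to survive the addition of an unknown summand.

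\begin{theorem}\label{thm:technical}
  In each of the cases above, let $\varphi_1$ be an asymptotic representation of $P\times F$ on spaces $M_1$ of dimension $O(n)$. Then there is no sequence of representations $\psi$ of $P\times F$ on $M\oplus M_1$ with $\psi(h)\approx\varphi(h)\oplus\varphi_1(h)$ for all $h$.
\end{theorem}
\begin{proof}
  Suppose that $\psi$ exists, and extend scalars to $\overline K$. Write $M^+=M\oplus M_1$, and extend $\pi,\pi'$ by zero on $M_1$. The operators $T_i=\psi(\nu_i)$ commute exactly with $\psi(F)$, and satisfy
  \begin{equation}\label{eq:approx}
    T_i\iota\approx\iota'b_i,\qquad\pi'T_i\approx b_i\pi.
  \end{equation}

  We begin by making $T_0$ almost injective. Define subspaces of $M^+$ by
  \[A_0=0,\qquad B_j=\sum_iT_iA_j,\qquad A_{j+1}=T_0^{-1}(B_j).\]
  They are $F$-invariant, and $A_j\subseteq A_{j+1}$. By~\eqref{eq:approx} and $b_0=1$,
  \[\dim\pi'(B_j)\le3\dim\pi(A_j)+o(n),\qquad\dim\pi(A_{j+1})\le\dim\pi'(B_j)+o(n).\]
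  So $\pi(A_j)$ and $\pi'(B_j)$ have dimension $o(n)$ for each fixed $j$. Put $\eta=\min(c,1)n/8$, and fix an integer $J$, independent of the index, with $\dim M^+\le J\eta$. For each index choose $j<J$ with $\dim(A_{j+1}/A_j)\le\eta$, and set $A=M^+/A_j$ and $B=M^+/B_j$.

  The $T_i$ induce maps of $F$-modules $T_i\colon A\to B$, and now $\dim\ker T_0\le\eta$. The maps $\iota,\iota'$ induce $\alpha\colon V\to A$ and $\beta\colon V\to B$. Their kernels lie in $\pi(A_j)$ and $\pi'(B_j)$ respectively, so they have dimension $o(n)$. We have $T_i\alpha\approx\beta b_i$. Moreover $\alpha$ and $\beta$ intertwine, up to rank $o(n)$, the generators of $F$ with the corresponding operators $x$ or $a_1,a_2$ on $V$. The error terms below all come from these finitely many relations and from Proposition~\ref{prop:expander}\eqref{exp:eigen}, so they are uniform in the subspaces and scalars considered.

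  Consider first cases (A) and (A$'$). There is a subspace $V'\le V$ of codimension $o(n)$ on which
  \[t\alpha=\alpha x,\qquad T_i\alpha=T_0\alpha a_i\quad(i=1,2).\]
  Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $t$ on $A$, with multiplicity. Put $\chi_\ell=(t-\lambda_1)\cdots(t-\lambda_\ell)$ and $W_\ell=\ker(\chi_\ell\alpha)\le V$. These subspaces increase from $W_0=\ker\alpha$ to $W_m=V$. The operator $x-\lambda_\ell$ maps $W_\ell\cap V'$ into $W_{\ell-1}$, and its kernel has dimension $o(n)$. Hence $\dim W_\ell\le\dim W_{\ell-1}+o(n)$, and some $W_\ell$ has dimension $n/2+o(n)$.

  For $v\in W_\ell\cap V'$ we have
  \[T_0\chi_\ell\alpha(a_iv)=\chi_\ell T_i\alpha(v)=T_i\chi_\ell\alpha(v)=0.\]
  So the linear map $v\mapsto\chi_\ell\alpha(a_iv)$ sends $W_\ell\cap V'$ to $\ker T_0$. It therefore vanishes on a subspace of codimension at most $\eta$, and there $a_iv\in W_\ell$. Thus
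  \[\partial_{a_1}W_\ell+\partial_{a_2}W_\ell\le2\eta+o(n)\le cn/4+o(n),\]
  which contradicts Proposition~\ref{prop:expander}\eqref{exp:expand}.

  Consider now case (B). If $X\le A$ is an $F$-submodule, then $\partial_{a_i}\alpha^{-1}(X)=o(n)$ for $i=1,2$. By Proposition~\ref{prop:expander}\eqref{exp:expand}, either the dimension or the codimension of $\alpha^{-1}(X)$ is $o(n)$. Call $X$ \emph{large} if $\dim\alpha^{-1}(X)\ge n/2$, in which case it is the codimension that is $o(n)$. Define large submodules of $B$ in the same way, using $\beta$. Far enough in the sequence, the intersection of two large submodules is large. So there are smallest large submodules $A^\circ\le A$ and $B^\circ\le B$.

  Let $T=\lambda T_0+\mu T_1$ with $(\lambda,\mu)\ne(0,0)$. Then $T\alpha\approx\beta(\lambda+\mu x)$, and the kernel of $\lambda+\mu x$ has dimension $o(n)$. Hence the submodules $T^{-1}(B^\circ)$ and $TA^\circ$ are large. By minimality,
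  \begin{equation}\label{eq:onto}
    (\lambda T_0+\mu T_1)A^\circ=B^\circ\qquad\text{for all }(\lambda,\mu)\ne(0,0).
  \end{equation}

  Define $C_0=0$ and $C_{\ell+1}=\{u\in A^\circ:T_0u\in T_1C_\ell\}$. These are increasing submodules, with $\dim C_{\ell+1}\le\dim C_\ell+\eta$. Let $C$ be their union. Then $T_0C=T_1C$ by~\eqref{eq:onto}, so $T_0$ and $T_1$ induce maps $A^\circ/C\to B^\circ/T_0C$, of which the first is bijective. If these spaces were non-zero, then some $T_1-\lambda T_0$ would fail to be onto, because $\overline K$ is algebraically closed. This is excluded by~\eqref{eq:onto}, so $C=A^\circ$.

  Thus $\dim\alpha^{-1}(C_\ell)$ goes from $o(n)$ to $n-o(n)$ in steps of at most $\eta\le n/8$. One of these dimensions lies between $n/4$ and $3n/4$, which we have seen to be impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main:no}]
  The centralizer of $P$ in $\Lambda$ is free, and has finite index in the centralizer of $P$ in $\Gamma$. So it has a free factor $F\cong\Z$, and a free factor $F\cong F_2$ if the centralizer is not virtually cyclic. By Lemma~\ref{lem:retract}, $P\times F$ is a retract of a finite-index subgroup of $\Gamma$.

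  By Burnside's basis theorem, $P$ maps onto $(\Z/p)^2$, and onto $(\Z/p)^3$ if it needs at least three generators. So one of the cases (A), (A$'$) and (B) applies to $P\times F$. If $\Gamma$ were flexibly $K$-rank-stable, then Lemma~\ref{lem:induce} would contradict Theorem~\ref{thm:technical}.
\end{proof}

\begin{remark}
  The construction needs room for three operators: $a_1$ and $a_2$ in one factor, and $x$ in the other. In characteristic $2$, the encodings above let each of $(\Z/2)^2$ and $\Z$ hold only one. A single operator has invariant subspaces of every dimension over $\overline K$, so it cannot expand. This is why the method says nothing about the first part of Question~\ref{q:open}.
\end{remark}

\begin{thebibliography}{10}

\bibitem{AP17}
Goulnara Arzhantseva and Liviu P\u{a}unescu.
\newblock Linear sofic groups and algebras.
\newblock {\em Trans. Amer. Math. Soc.}, 369:2285--2310, 2017.

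\bibitem{BBG24}
Tomer Bauer, Guy Blachar, and Be'eri Greenfeld.
\newblock Rank-stability of polynomial equations.
\newblock arXiv:2401.04676.

\bibitem{BL20}
Oren Becker and Alexander Lubotzky.
\newblock Group stability and Property (T).
\newblock {\em J. Funct. Anal.}, 278, 2020.

\bibitem{BY13}
Jean Bourgain and Amir Yehudayoff.
\newblock Expansion in $\mathrm{SL}_2(\mathbb R)$ and monotone expanders.
\newblock {\em Geom. Funct. Anal.}, 23:1--41, 2013.

\bibitem{DS11}
Zeev Dvir and Amir Shpilka.
\newblock Towards dimension expanders over finite fields.
\newblock {\em Combinatorica}, 31:305--320, 2011.

\bibitem{DW10}
Zeev Dvir and Avi Wigderson.
\newblock Monotone expanders: constructions and applications.
\newblock {\em Theory Comput.}, 6:291--308, 2010.

\bibitem{DS75}
Joan~L. Dyer and G.~Peter Scott.
\newblock Periodic automorphisms of free groups.
\newblock {\em Comm. Algebra}, 3:195--201, 1975.

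\bibitem{ESS20}
S{\o}ren Eilers, Tatiana Shulman, and Adam P.~W. S{\o}rensen.
\newblock $C^*$-stability of discrete groups.
\newblock {\em Adv. Math.}, 373, 2020.

\bibitem{EG21}
G\'abor Elek and {\L}ukasz Grabowski.
\newblock Almost commuting matrices with respect to the rank metric.
\newblock {\em Groups Geom. Dyn.}, 15, 2021. arXiv:1708.05338.

\bibitem{GS21}
Maria Gerasimova and Konstantin Shchepin.
\newblock Virtually free groups are $p$-Schatten stable.
\newblock Preprint, 2021.

\bibitem{Hi54}
Donald~G. Higman.
\newblock Indecomposable representations at characteristic $p$.
\newblock {\em Duke Math. J.}, 21:377--381, 1954.

\bibitem{Io20}
Adrian Ioana.
\newblock Stability for product groups and property $(\tau)$.
\newblock {\em J. Funct. Anal.}, 279, 2020.

\bibitem{KPS73}
Abraham Karrass, Alfred Pietrowski, and Donald Solitar.
\newblock Finite and infinite cyclic extensions of free groups.
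\newblock {\em J. Austral. Math. Soc.}, 16:458--466, 1973.

\bibitem{LL23}
Nir Lazarovich and Arie Levit.
\newblock Virtually free groups are stable in permutations.
\newblock {\em Groups Geom. Dyn.}, 17, 2023.

\bibitem{Mi26}
Ashot Minasyan.
\newblock Property (LR) and an embedding theorem for virtually free groups.
\newblock arXiv:2603.17596.

\bibitem{Wi26}
Jacob Willis.
\newblock Local stability and direct limits.
\newblock arXiv:2612.44308.

\end{thebibliography}

\end{document}
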